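\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{nota}{Notation}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Monoid actions and affine embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rittatore's theorem that an irreducible algebraic
monoid with reductive unit group is affine. The proof holds in every
characteristic, does not use normality, and applies to any affine unit group.
It rests on a criterion for actions: a variety on which an irreducible monoid
acts is affine as soon as one element of the monoid maps it into a closed
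affine subvariety. We also recover the classification of normal reductive
monoids without the theory of spherical varieties.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. An
\emph{algebraic monoid} is a variety $S$ together with a morphism
$S\times S\to S$ which is associative and has a neutral element $1$. Its
invertible elements form the \emph{unit group} $G(S)$. An irreducible monoid
is called \emph{reductive} when this group is reductive.

Rittatore proved that reductive monoids are affine, and hence are the same
thing as affine embeddings of reductive groups (\cite{Ri98}). His argument
passes to the normalization, constructs a central idempotent, writes the
monoid as a fibre bundle whose fibre has a zero, and applies the affineness
criterion for spherical varieties. He later extended the result to all affine
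unit groups (\cite{Ri07}), and Brion gave a variant of that proof
(\cite[Thm.~2]{Br14}). Both later proofs normalize the monoid, use Sumihiro's
theorem to obtain an ample line bundle, and lift the product to the associated
$k^*$-bundle. They conclude with Renner's theorem that quasi-affine monoids are
affine (\cite[Thm.~4.4]{Re84}).

We prove the theorem for all affine unit groups with none of these steps.
Beyond basic facts on algebraic groups, we use Krull's intersection theorem,
Zariski's Main Theorem, and Chevalley's theorem on finite images of affine
schemes. The idea is the following.

Let $G=G(S)$, and choose closed orbits $aG$ and $Gb$ in $S$. The map
$x\mapsto axb$ takes its values in $aG\cap Gb$, which is affine. We can
therefore expand $sxt$ as a Taylor series in $(s,t)$ around $(a,b)$, and the
coefficients are regular functions of $x$ on the whole of $S$. They determine
$sxt$ for all $(s,t)$, in particular for $s=t=1$. So they separate points, and
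$S$ is locally closed in a representation. Finally, the pair $(a,b)$ moves the
closure $\overline S$ into $S$. Each point of $\overline S$ is then moved into
$S$ by a pair of units as well, whence $\overline S=S$.

The use of infinitesimal neighbourhoods has precedents. Letting a group act on
the jets at a fixed point is the classical way to show that the stabilizers of
a faithful action are affine (for the statement see \cite[Lemma~3.2]{BR}).
Drinfeld (\cite{Dr}) and Jelisiejew and Sienkiewicz (\cite{JS}) use formal
neighbourhoods to show that attractors are affine over the fixed locus. In
their work the acting monoid is affine by hypothesis and has a zero.

The new argument occupies Section~3. Section~2 contains the known preliminaries,
with proofs, so that no result on algebraic monoids is assumed. In Section~4 we
deduce the classification given in \cite{Ri98}. Theorems 1--4 below correspond
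to those with the same numbers in the arXiv version of that paper.

\section{Unit groups and embeddings}

\begin{nota}
Varieties are reduced separated schemes of finite type over $k$, and points are
closed points. We write $k[X]$ for the algebra of global regular functions on a
scheme $X$. Recall that $k[X\times X']=k[X]\otimes k[X']$ for separated schemes
of finite type over $k$, affine or not.
\end{nota}

We shall use the following standard results.

\begin{itemize}
\item[(A)] (\cite[1.8, 6.7, 6.8]{Bo}) Let an algebraic group act on a non-empty
variety. The orbits are locally closed, and at least one is closed. An orbit
map which is injective, and has injective differential at the identity, is an
isomorphism onto the orbit. The quotient of an affine algebraic group by a
closed normal subgroup is affine.

\item[(B)] (Chevalley, \cite[Ex.~III.4.2]{Ha}) Let $Z'\to Z$ be a finite
surjective morphism of separated noetherian schemes. If $Z'$ is affine, so is
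$Z$. In particular, $Z$ is affine if $Z_{\rm red}$ is.

\item[(C)] (Zariski's Main Theorem, \cite[8.12.6]{EGA}) A morphism of varieties
with finite fibres is an open immersion followed by a finite morphism.
\end{itemize}

By (C), a variety with an injective morphism to an affine space is
quasi-affine. Also, an equivariant morphism with finite fibres between
homogeneous varieties is finite: it is finite over a non-empty open subset, and
the translates of this subset cover the target.

\begin{defi}
Let $G$ be a connected algebraic group, with $G\times G$ acting by left and
right multiplication. An \emph{embedding} of $G$ is an irreducible
$(G\times G)$-variety containing $G$ as an open orbit. An \emph{ideal} of a
monoid $S$ is a non-empty subset $I$ with $SIS\subset I$.
\end{defi}

The two proofs in this section follow \cite[Thm.~1, Prop.~1]{Ri98} and
\cite[Thm.~1]{Br14}.

\begin{teo}\label{units}
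Let $S$ be an irreducible algebraic monoid. Then $G=G(S)$ is open in $S$ and is
a connected algebraic group, so that $S$ is an embedding of $G$. There is
exactly one closed $(G\times G)$-orbit, and it is the smallest ideal of $S$.
\end{teo}

\begin{proof}
The closed subvariety $\Gamma=\{(x,y): xy=yx=1\}$ of $S\times S$ is an
algebraic group, with product $(x,y)(x',y')=(xx',y'y)$ and inverse
$(x,y)\mapsto(y,x)$. It acts on $S$ by $(x,y)\cdot s=xs$. The orbit map of $1$
is the first projection, which is injective with image $G$. The differential
of the product of $S$ at $(1,1)$ is $(u,v)\mapsto u+v$, so the tangent vectors
to $\Gamma$ at $(1,1)$ have the form $(u,-u)$. Thus the orbit map has injective
differential. By (A), $G$ is locally closed and isomorphic to $\Gamma$.

Let $C$ be an irreducible component of $\{(x,y):xy=1\}$ through $(1,1)$. The
theorem on dimensions of fibres gives $\dim C\geq\dim S$. For each projection
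$C\to S$, the fibre over $1$ is the single point $(1,1)$, so both projections
are dominant. Hence a general element of $S$ has a right inverse and a left
inverse. Being dense and locally closed, $G$ is open and irreducible.

A closed $(G\times G)$-orbit $O$ is an ideal, since $G$ is dense. Any ideal $I$
meets $O$, because $IO\subset I\cap O$, and therefore contains $O$. So $O$ is
the smallest ideal, and in particular it is unique.
\end{proof}

\begin{prop}\label{converse}
Let $X$ be an affine embedding of $G$. The product of $G$ extends to $X$, and
makes $X$ an algebraic monoid with unit group $G$.
\end{prop}

\begin{proof}
Regard $k[X]$ as a subspace of $k[G]$. For $f\in k[X]$, the function
$(g,h)\mapsto f(gh)$ extends to $G\times X$ and to $X\times G$. So it lies in
\[
(k[G]\otimes k[X])\cap(k[X]\otimes k[G])=k[X]\otimes k[X].
\]
As $X$ is affine, the product extends to a morphism $X\times X\to X$. By
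density, it is associative with neutral element $1$. If $x$ is a unit of $X$,
then $xG$ is open and so meets $G$; hence $x\in G$.
\end{proof}

\section{Affineness of reductive monoids}

An \emph{action} of an algebraic monoid $M$ on a variety $X$ is a morphism
$\alpha:M\times X\to X$, written $(m,x)\mapsto mx$, such that $1x=x$ and
$m(m'x)=(mm')x$. We start with the criterion announced in the abstract. The
monoid in it need not be affine.

\begin{prop}\label{criterion}
Let an irreducible algebraic monoid $M$ act on a variety $X$. Suppose that
$zX\subset Y$ for some $z\in M$ and some closed affine subvariety
$Y\subset X$. Then $X$ is affine.
\end{prop}

\begin{proof}
\emph{Regular functions separate the points of $X$.}
Let $\mathfrak m$ be the ideal sheaf of $z$ in $M$, and $\mathcal I$ that of
$Y$ in $X$. For $n\geq1$, let $M_n\subset M$ and $Y_n\subset X$ be the closed
subschemes defined by $\mathfrak m^n$ and $\mathcal I^n$. Each $Y_n$ is affine
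by (B). Since $zX\subset Y$, pull-back by $\alpha$ sends $\mathcal I$ into
$\mathfrak m\mathcal O_{M\times X}$, and hence $\mathcal I^n$ into
$\mathfrak m^n\mathcal O_{M\times X}$. So $\alpha$ restricts to a morphism
\[
\alpha_n:M_n\times X\longrightarrow Y_n .
\]

Suppose that every element of $k[X]$ takes the same value at $x$ and at $x'$.
For $f\in k[Y_n]$, the function $f\circ\alpha_n$ belongs to
$k[M_n]\otimes k[X]$, so its restrictions to $M_n\times\{x\}$ and
$M_n\times\{x'\}$ agree. As $Y_n$ is affine, the two morphisms $m\mapsto mx$
and $m\mapsto mx'$ agree on $M_n$. Their equalizer is thus a closed subscheme
of $M$ containing every $M_n$. By Krull's intersection theorem it contains a
neighbourhood of $z$, and by irreducibility it is all of $M$. Taking $m=1$
gives $x=x'$.

\smallskip
\emph{$X$ is locally closed in a representation of $M$.}
Since $X\times X$ is noetherian, finitely many regular functions already
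separate points. By (C), $X$ is quasi-affine; choose a locally closed immersion
$(f_1,\dots,f_r):X\to\A^r$. Choose also a closed immersion $Y\subset\A^s$, and
let $h_1,\dots,h_s\in k[X]$ be the coordinates of the morphism $X\to Y$,
$x\mapsto zx$.

Any $f\in k[X]$ satisfies an identity $f(mx)=\sum_i u_i(m)v_i(x)$, with
finitely many $v_i\in k[X]$ and linearly independent $u_i\in k[M]$. The
translates $x\mapsto f(mx)$ of $f$ then span the same space as the $v_i$. So
the translates of all the $f_i$ and $h_j$ span a finite dimensional space $V$,
the monoid $M$ acts linearly and algebraically on $V^*$, and the evaluation map
$X\to V^*$ is equivariant. This map is a locally closed immersion, because $V$
contains the $f_i$. We identify $X$ with its image. It is open in its closure
$\overline X$, which is an $M$-stable affine variety.

\smallskip
\emph{$X$ is closed in $V^*$.}
The $h_j$ define a linear map $V^*\to\A^s$ which sends $X$, and hence
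$\overline X$, into $Y$. The composite $\overline X\to Y\subset X$ agrees with
the action of $z$ on $X$, and therefore on $\overline X$. Thus
$z\overline X\subset X$.

Let $v\in\overline X$. The set $\{m\in M: mv\in X\}$ is open and contains $z$.
By Theorem~\ref{units} it contains a unit $g$, and then $v=g^{-1}(gv)\in X$.
Hence $X=\overline X$.
\end{proof}

To apply the criterion to a monoid we need a suitable $Y$. If the monoid has a
zero, this point will do. In general we intersect two closed orbits.

\begin{lem}\label{target}
Let $S$ be an irreducible algebraic monoid with affine unit group $G$. Then
there are $a,b\in S$ such that $aSb$ lies in a closed affine subvariety of $S$.
\end{lem}

\begin{proof}
By (A) we can choose $a,b\in S$ with $aG$ and $Gb$ closed. Put $Y=aG\cap Gb$,
with its reduced structure. Since $G$ is dense, $aS=aG$ and $Sb=Gb$. Hence
$aSb\subset Y$, and it remains to show that $Y$ is affine.

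The closed subgroup $P=\{g\in G: gaG=aG\}$ acts on $Y$ by left multiplication.
Fix $y\in Y$. Any $y'\in Y$ lies in $Gb=Gy$, say $y'=gy$, and then
\[
gaG=gyG=y'G=aG .
\]
So $g\in P$, and the action is transitive. An element of $P$ which fixes $y$
fixes every point of $yG=aG\supset Y$. The stabilizer $P_y$ is therefore the
kernel of the action, so it is normal in $P$, and $P/P_y$ is affine by (A). The
orbit map $P/P_y\to Y$ is bijective and equivariant, hence finite. By (B), $Y$
is affine.
\end{proof}

\begin{rem}
The set $Y$ is familiar in semigroup theory. As the intersection of a minimal
right ideal and a minimal left ideal, it is a group $eSe$, with $e$ a minimal
idempotent. For monoids already known to be affine, its description as a
quotient of a subgroup of $G$ is found in \cite[Ch.~6]{Pu} and \cite{Br08}.
\end{rem}

\begin{teo}\label{affine}
An irreducible algebraic monoid with affine unit group is affine. In
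particular, every reductive monoid is affine.
\end{teo}

\begin{proof}
Let $S$ be such a monoid, and $S^{\rm op}$ the same variety with the opposite
product. The irreducible monoid $M=S\times S^{\rm op}$ acts on $S$ by
$(s,t)x=sxt$. By Lemma~\ref{target}, Proposition~\ref{criterion} applies with
$z=(a,b)$.
\end{proof}

Together with Section~2, this gives the description of reductive monoids as
embeddings.

\begin{teo}\label{embeddings}
Let $G$ be a connected reductive group. The irreducible monoids with unit group
$G$ coincide with the affine embeddings of $G$. Such a monoid is commutative if
and only if $G$ is a torus.
\end{teo}

\begin{proof}
The first assertion combines Theorems \ref{units} and \ref{affine} with
Proposition~\ref{converse}. By density, the monoid is commutative exactly when
$G$ is, and the commutative connected reductive groups are the tori.
\end{proof}

\section{Classification of normal reductive monoids}

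In \cite{Ri98} the classification is obtained from affineness through the
Luna--Vust theory of coloured cones. We give a direct deduction for
completeness. Its ingredients, namely the closure of a maximal torus and
highest weight representations, are those of the treatments by Renner
(\cite[Ch.~5]{Re05}) and Vinberg (\cite{Vi}); see also \cite[\S27]{Ti}.

\begin{nota}
Fix a connected reductive group $G$, a maximal torus $T$ with Weyl group $W$,
and a system of positive roots. Let $\Xi(T)$ and $\Xi_*(T)$ be the lattices of
characters and of one-parameter subgroups. In
$\mathcal Q=\Xi_*(T)\otimes\Q$, let $\mathcal D$ be the set of simple coroots
and $\mathcal V$ the antidominant chamber. These are the colours and the
valuation cone of \cite{Ri98}. We call a cone in $\mathcal Q$
\emph{admissible} if it contains no line and is generated by $\mathcal D$ and
finitely many elements of $\mathcal V$. The dual of a cone $K$ is $K^\vee$.

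Isomorphisms between monoids with unit group $G$ are required to be the
identity on $G$. We say that $\xi\in G(k((t)))$ \emph{has a limit} in such a
monoid $S$ if $\xi\in S(k[[t]])$.
\end{nota}

We use the Cartan--Iwahori--Matsumoto decomposition (see \cite{AHH}): every
$\xi\in G(k((t)))$ can be written $\xi=g\lambda(t)g'$, with $g,g'\in G(k[[t]])$
and $\lambda\in\Xi_*(T)\cap\mathcal V$. Clearly $\xi$ has a limit in $S$ if and
only if $\lambda$ has one.

\begin{lem}\label{cone}
Let $S$ be an irreducible monoid with unit group $G$. The elements of
$\Xi_*(T)\cap\mathcal V$ having a limit in $S$ are the lattice points of a
polyhedral cone $\tau(S)\subset\mathcal V$. The cone
$\sigma(S)=\tau(S)+\Q_{\geq0}\mathcal D$ is admissible, and
$\sigma(S)\cap\mathcal V=\tau(S)$.
\end{lem}

\begin{proof}
The closure $\overline T\subset S$ is affine by Theorem~\ref{affine}, and
contains $T$ as an open subset. So $k[\overline T]$ is spanned by a finitely
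generated $W$-stable monoid of characters, which generates a polyhedral cone
$K$ of full dimension in $\Xi(T)\otimes\Q$. A one-parameter subgroup of $T$ has
a limit if and only if it lies in $K^\vee$. We therefore put
$\tau(S)=K^\vee\cap\mathcal V$.

Let $K_+$ be the cone of dominant elements of $K$. Since $K=WK_+$, this cone
also has full dimension. Thus $K_+^\vee$ contains no line, and it contains
$\mathcal D$. For $\chi$ dominant, $w\in W$ and $\lambda\in\mathcal V$, we have
$\langle w\chi,\lambda\rangle\geq\langle\chi,\lambda\rangle$. Hence
$\tau(S)=K_+^\vee\cap\mathcal V$, and the remaining assertions follow from the
inclusions $\tau(S)\subset\sigma(S)\subset K_+^\vee$.
\end{proof}

\begin{teo}
The map $S\mapsto\sigma(S)$ is a bijection from the isomorphism classes of
normal irreducible monoids with unit group $G$ to the admissible cones.
\end{teo}

\begin{proof}
\emph{Injectivity.} Suppose that $\sigma(S)=\sigma(S')$. Then
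$\tau(S)=\tau(S')$ by Lemma~\ref{cone}, so the same elements of $G(k((t)))$
have limits in $S$ and in $S'$. Take a closed immersion $S'\subset\A^N$, and
let $Z$ be the closure of the diagonal copy of $G$ in $S\times\mathbb P^N$.
Each point of $Z$ is the limit of some $\xi\in G(k((t)))$, as one sees by
normalizing a curve through that point which meets $G$. This $\xi$ has a limit
in $S$, hence in $S'$. Thus $Z\subset S\times S'$. The projection $Z\to S$ is
then proper and affine, so it is finite. It is also birational and $S$ is
normal, so it is an isomorphism. The identity of $G$ therefore extends to a
morphism $S\to S'$, and likewise to a morphism $S'\to S$. By density, these are
mutually inverse homomorphisms.

\emph{Surjectivity.} Let $\sigma$ be admissible, and choose characters
$\chi_1,\dots,\chi_r$ generating $\sigma^\vee$. They are dominant and span
$\Xi(T)\otimes\Q$. Let $\rho:G\to\operatorname{GL}(V)$ be the direct sum of the
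simple representations with these highest weights. The reduced identity
component of $\ker\rho$ is a normal reductive subgroup meeting $T$ in a finite
set, so it is trivial. Thus $G\to\rho(G)$ is finite.

Let $S_0$ be the closure of $\rho(G)$ in $\End(V)$, and $S$ the normalization
of $S_0$ in the function field of $G$. Then $S$ is normal and affine, and the
preimage in $S$ of the open subset $\rho(G)$ is $G$. The subalgebra
$k[S]\subset k[G]$ is $(G\times G)$-stable, since $k[S_0]$ is. So $S$ is an
affine embedding of $G$, and a monoid by Proposition~\ref{converse}.

As $S\to S_0$ is finite, $\lambda\in\Xi_*(T)$ has a limit in $S$ if and only if
it is non-negative on all weights of $V$. Each weight is some $\chi_i$ minus a
sum of positive roots. For $\lambda\in\mathcal V$ the condition is therefore
that $\langle\chi_i,\lambda\rangle\geq0$ for all $i$, that is,
$\lambda\in\sigma$. Hence $\tau(S)=\sigma\cap\mathcal V$, and
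$\sigma(S)=\sigma$ because $\sigma$ is admissible.
\end{proof}

\section{Further consequences}

We close with two known results which follow at once from Section~3. The first
is \cite[Cor.~3.3]{BR}. Here it needs no information on the structure of the
unit group.

\begin{cor}
An irreducible algebraic monoid with a zero is affine.
\end{cor}

\begin{proof}
Apply Proposition~\ref{criterion} to left multiplication, with $z=0$ and
$Y=\{0\}$.
\end{proof}

The second is Renner's theorem (\cite[Thm.~4.4]{Re84}), on which the proofs in
\cite{Ri07} and \cite{Br14} depend.

\begin{cor}
An irreducible quasi-affine algebraic monoid is affine.
\end{cor}

\begin{proof}
By Theorem~\ref{units}, its unit group $G$ is a quasi-affine algebraic group.
So $G$ acts on a finite dimensional subspace $V\subset k[G]$ for which
$G\to V^*$ is an immersion. This map factors through the representation
$G\to\operatorname{GL}(V^*)$, which is therefore an immersion too. Its image is
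a closed subgroup, so $G$ is affine, and Theorem~\ref{affine} applies.
\end{proof}

\end{document}
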